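# Reshetikhin–Turaev defect TQFTs are orbifold complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Reshetikhin–Turaev TQFTs of a fixed Witt class, together with their domain walls, line defects and point defects, are complete under generalised orbifolds. This confirms an expectation of Carqueville, Mulevičius, Runkel, Schaumann and Scherl, who treated Wilson lines in the orbifold by a single simple orbifold datum. The proof rests on an intrinsic characterisation of Reshetikhin–Turaev defect TQFTs by a surgery property, which passes from a defect TQFT to its orbifolds.

## 1 Introduction and summary

A generalised orbifold is computed by filling each bordism with a foam of defects, labelled so that the choice of foam is immaterial [CRS1]. In three dimensions the basic input is the Reshetikhin–Turaev defect TQFT $\mathcal Z^{\mathcal C}$ of a modular fusion category $\mathcal C$ [CRS2, CRS3]. One would like to know whether orbifolds ever lead out of Reshetikhin–Turaev theory.

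For Wilson lines they do not. By [CMRSS2, Thm. 4.1], the orbifold graph TQFT [CMRSS1] of a simple orbifold datum $\mathcal A$ is the Reshetikhin–Turaev graph TQFT of the modular fusion category $\mathcal C_{\mathcal A}$ of [MR]. Mulevičius [Mu] showed that the categories $\mathcal C_{\mathcal A}$ make up exactly the Witt class of $\mathcal C$.

An orbifold theory also has surface defects, domain walls to other orbifolds, and lines and points where these meet. Carqueville and Müller [CM] assembled them into a defect TQFT $\mathcal Z_{\rm orb}$, the orbifold completion. They showed that it contains the domain walls between Witt equivalent Reshetikhin–Turaev theories constructed in [KMRS]. That orbifolds produce nothing beyond such defects is stated as an expectation in [CMRSS2, Sect. 1]; see also [KMRS, Sect. 1].

In this paper we prove that expectation. Let $\mathcal Z^{[\mathcal C]}$ be the Reshetikhin–Turaev defect TQFT of the Witt class of $\mathcal C$, which we define in Section 3.2 as a directed union of theories from [KMRS]. Its labels are Frobenius algebras and modules, and its values are Reshetikhin–Turaev invariants of ribbon graphs. Our main result is Theorem 4.3:

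**Theorem A.** Every defect TQFT obtained from $\mathcal Z^{[\mathcal C]}$ by finitely many Euler completions and orbifold completions is equivalent to $\mathcal Z^{[\mathcal C]}$.

This covers defects of all dimensions and any number of orbifold data, simple or not, over an algebraically closed field of any characteristic. Theorem 4.3 also shows that no new line, wall or simple bulk theory appears, up to invertible defects.

We deduce Theorem A from a result which does not mention orbifolds. Let $S$ be a circle crossing finitely many walls. We say that a defect TQFT has the *surgery property* if, for every such $S$, the vector of the solid torus $S\times D^2$ is also the vector of the complementary solid torus with a suitable line defect along its core. For a circle crossing no walls, this asks for a Kirby colour. In Theorem 4.2 we show:

**Theorem B.** Let $\mathcal Z$ be a defect TQFT with the surgery property, all of whose bulk theories are accessible through domain walls from a simple bulk theory $u$. Then the line defects of $u$ form a modular fusion category $\mathcal C$, and $\mathcal Z$ is isomorphic to the pullback of $\mathcal Z^{[\mathcal C]}$ along a map of defect labels.

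The proof has four steps.

1. The surgery property passes to orbifolds (Section 4.1).
2. It forces all categories of line defects to be semisimple, and all bulk theories to be sums of Reshetikhin–Turaev theories (Section 4.2).
3. It yields walls which exhibit finitely many given bulk theories as condensations of a single one (Section 4.3).
4. Using these walls, every defect bordism can be hollowed out until only a ribbon graph remains (Section 4.4).

Several ingredients have predecessors. Surgery axioms for TQFTs without walls go back to [BHMV]. Step 2 is a non-extended analogue of the classification of once-extended TQFTs [BDSV, Li], which we do not use. Punching holes into defects is due to [KS, FSV], and was applied to bulk regions in [KMRS, Mu]. That Witt equivalent categories are condensations of a common one is [DMNO, Prop. 5.15]. The two-dimensional model for Theorem A is [CR], and completions for framed theories are studied in [GJF]. A skein description of the state spaces of $\mathcal Z^{\mathcal C}$ was recently given in [KR].

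We do not address the universal property proposed in [CM] for the orbifold completion of an arbitrary Gray category with duals, nor do we treat non-semisimple theories.

## 2 Background

We fix conventions for algebras (Section 2.1) and defect TQFTs (Section 2.2), and recall some constructions which apply to any defect TQFT (Sections 2.3 and 2.4).

### 2.1 Modular fusion categories and algebras

The field $\Bbbk$ is algebraically closed. Our conventions are those of [CMRSS2, Sect. 2.1 & 3.1], which follow [Tu]. A modular fusion category $\mathcal C$ comes with a square root $\mathscr D_{\mathcal C}$ of $\dim\mathcal C$, which determines the anomaly $\delta_{\mathcal C}$. We write $d_a$ for quantum dimensions, $s_{ab}$ for Hopf link invariants, and $\langle\Gamma\rangle$ for the value of a closed ribbon graph.

Surfaces carry Lagrangian subspaces, and bordisms carry integer weights which are additive up to a Maslov index. This index vanishes if two of its three arguments agree, and it is $\pm1$ on three distinct lines in a plane. The graph TQFT $\mathcal Z^{\rm RT,\mathcal C}$ sends $(S^3,\Gamma,n)$ to $\delta_{\mathcal C}^n\mathscr D_{\mathcal C}^{-1}\langle\Gamma\rangle$. Its state spaces are spanned by handlebodies with ribbon graphs, and it is multiplicative under Deligne products.

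All Frobenius algebras are symmetric. We call one *separable* if $w:=\mu\circ\Delta$ is invertible, and *$\Delta$-separable* if $w=\mathrm{id}$.

For a modular fusion category $\mathcal D$, let $\widetilde{\mathcal D}$ be its reverse. We give $\mathcal D\boxtimes\widetilde{\mathcal D}$ the square root $\dim\mathcal D$, so that its anomaly is $1$. It contains the commutative $\Delta$-separable Frobenius algebra $L=\bigoplus_a a\boxtimes a^*$, whose category of local modules is $\mathrm{vect}$. The category of all $L$-modules is $\mathcal D$, with the free module on $a\boxtimes a'$ corresponding to $a\otimes a'$; see [FFRS, DMNO]. In particular,
$$
L\otimes(a\boxtimes\mathbb 1)\cong L\otimes(\mathbb 1\boxtimes a)\quad\text{as $L$-modules.}\tag{2.1}
$$

### 2.2 Defect TQFTs

A *defect TQFT* is a symmetric monoidal functor $\mathcal Z\colon\widehat{\rm Bord}{}^{\rm def}_3(\mathbb D)\to\mathrm{vect}$, as in [CRS1] and [CMRSS2, Sect. 3.2]. We call the labels of 3-, 2- and 1-strata *phases*, *walls* and *lines*. All 1-strata are framed, by a distinguished adjacent 2-stratum if there is one. Raising the weight by one multiplies $\mathcal Z$ by a scalar $\delta_{\mathcal Z}$. A graph TQFT is a defect TQFT with one phase and no walls.

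A 0-stratum is labelled by a vector in the state space of a small sphere around it. It can therefore be traded for a boundary component, and it suffices to compare TQFTs on bordisms without 0-strata. An identity in the state space of a sphere may be applied inside any ball in any bordism, with no effect on weights.

A *morphism* $\mathcal Z\to\mathcal Z'$ is a map $h$ of labels which respects adjacency, together with a monoidal natural isomorphism $\mathcal Z\cong\mathcal Z'\circ h$. Two defect TQFTs are *equivalent* if there are morphisms in both directions, cf. [CRS1, Sect. 2]. We write $\mathcal Z\subset\mathcal Z'$ if $h$ is an inclusion.

### 2.3 Line defects

The following categories are standard, cf. [CMS]. A *defect circle* $S$ is a based oriented circle whose arcs are labelled by phases and whose co-oriented marked points are labelled by walls. For labelled stratified discs $X,Y$ with boundary $S$, put
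$$
\operatorname{Hom}(X,Y):=\mathcal Z(\overline X\cup_SY).\tag{2.2}
$$
We view this sphere as the boundary of $D^2\times[0,1]$ and compose by stacking cylinders. Completing under finite direct sums and idempotents gives a category $\mathcal L(S)$. Reversing orientations identifies $\mathcal L(\overline S)$ with $\mathcal L(S)^{\rm op}$.

A *chain* is a finite, possibly empty, sequence of parallel walls of either orientation. **We always admit chains as walls, and objects of $\mathcal L(S)$ as lines with link $S$.** To evaluate on such a line, one replaces its tubular neighbourhood by a product with the disc, inserting idempotents and taking sums as required. The morphisms to Reshetikhin–Turaev theories constructed below will only use their original labels.

For a chain $J$, the category $\mathcal L(J):=\mathcal L(\overline J\cup J)$ of lines on $J$ is pivotal. Its unit $\mathbb 1_J$ has a commutative endomorphism algebra $\mathcal O(J)$, the algebra of point defects on $J$. The empty chain in a phase $v$ gives a ribbon category $\mathcal L(v)$ and an algebra $\mathcal O(v)$, and $\mathcal Z$ restricts to a graph TQFT $\mathcal Z_v$ for $\mathcal L(v)$. We call $v$ *simple* if $\mathcal O(v)=\Bbbk$.

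A line between two chains is *invertible* if it has an inverse under fusion. A wall $W$ is *invertible* if both $(W,\overline W)$ and $(\overline W,W)$ are joined to the empty chain by invertible lines.

Give $S\times S^1$ the Lagrangian subspace spanned by $S$. For $f\in\operatorname{End}(X)$, two solid tori of weight zero define vectors in $\mathcal Z(S\times S^1)$:
$$
[X,f]:=\mathcal Z(X\times S^1\text{ with $f$ inserted}),\qquad \Omega_S:=\mathcal Z(S\times D^2).\tag{2.3}
$$
The first is linear and cyclic in $f$, and additive under direct sums. We put $[X]:=[X,\mathrm{id}]$. Gluing solid tori of different kinds gives a 3-sphere, whose value we denote by
$$
\operatorname{tr}(f):=\big\langle\Omega_{\overline S},[X,f]\big\rangle .\tag{2.4}
$$
Gluing two of the first kind gives $(\overline Y\cup_SX)\times S^1$, and hence
$$
\big\langle[\overline Y,\overline g],[X,f]\big\rangle=\operatorname{Tr}_{\operatorname{Hom}(Y,X)}\big(\varphi\mapsto f\circ\varphi\circ g\big).\tag{2.5}
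$$
Both gluings have Maslov index zero.

**Property 2.1.** The pairing $(g,f)\mapsto\operatorname{tr}(g\circ f)$ of $\operatorname{Hom}(Y,X)$ with $\operatorname{Hom}(X,Y)$ is non-degenerate. Indeed, removing the two insertions from the 3-sphere leaves the cylinder over $\overline X\cup_SY$, so this is the duality pairing of the TQFT.

**Definition 2.2.** A phase $v$ is *accessible* from a phase $u$ if there are a chain $J$ from $u$ to $v$ and $x\in\mathcal O(J)$ such that a ball of phase $u$, surrounded by concentric spheres labelled by $J$ and with $x$ inserted, equals $1\in\mathcal O(v)$.

**Property 2.3.** For such a chain, no non-zero element of $\mathcal O(v)$ acts by zero on $\mathbb 1_J$. Nesting spheres shows that accessibility is transitive. It is symmetric on simple phases: closing up the bubble gives a 3-sphere of value $\operatorname{tr}(1)\ne0$, so the same bubble seen from the other side is a non-zero scalar.

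### 2.4 Networks on walls and stacking

**Construction 2.4.** The defect TQFT $\mathcal Z^+\supset\mathcal Z$ has the same phases as $\mathcal Z$. Its walls are pairs $(J,R)$ of a chain and a separable Frobenius algebra $R\in\mathcal L(J)$, and its lines are those of $\mathcal Z$ between the underlying chains.

To evaluate, we shrink each 2-stratum slightly away from its adjacent 1-strata and choose a cell decomposition of it. We label the 1-skeleton by $R$ and insert $w^{-1}$ once for each face. Boundaries are treated as in Construction 3.1 below. This is the two-dimensional state sum of [CRS2], carried out on the wall $J$. Independence of the cell decomposition follows from the Frobenius relations.

As in [CMRSS2, Property 3.8], $\mathcal O(J,R)$ consists of the bimodule endomorphisms of $R$. Every $R$-bimodule defines a line on $(J,R)$, to which the networks are attached by the actions. A bulk line $Y$ next to the wall corresponds to the bimodule $R\otimes Y$ in which one action crosses between $Y$ and the wall. To see this, choose a network with an edge parallel to $Y$.

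**Construction 2.5.** The *stack* $\mathcal Z\otimes\mathcal Y$ of two defect TQFTs has pairs of labels as its labels, and its value on a bordism is the tensor product of the two values. By (2.2), its line categories are the completed tensor products of those of $\mathcal Z$ and $\mathcal Y$.

## 3 Reshetikhin–Turaev theory

We recall the theory with domain walls (Section 3.1), pass to a whole Witt class (Section 3.2), and isolate the two features of orbifolds which the proof needs (Section 3.3).

### 3.1 Reshetikhin–Turaev TQFT with domain walls

Let $\mathcal E$ be a modular fusion category with braiding $c$. The defect TQFT $\mathcal Z^{\mathcal E}_{\rm dw}$ of [KMRS, Sect. 2] has the following labels.

- A phase is a commutative $\Delta$-separable Frobenius algebra $B\in\mathcal E$.
- A wall between $B$ and $B'$ is a separable Frobenius algebra $F$ with algebra maps $\iota\colon B\to F$ and $\iota'\colon B'\to F$ such that
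$$
\mu\circ(\iota\otimes\mathrm{id})=\mu\circ(\mathrm{id}\otimes\iota)\circ c_{B,F},\qquad \mu\circ(\iota'\otimes\mathrm{id})=\mu\circ(\mathrm{id}\otimes\iota')\circ c^{-1}_{F,B'}.
$$
- A line with adjacent walls $F_1,\dots,F_n$ is a multimodule over these algebras, or over their opposites according to orientation. A $B$-strand arriving between two neighbouring walls must act in the same way through either of them. For $n=0$, a line is a local $B$-module.

In [KMRS] the algebras $B$ are haploid and the algebras $F$ are $\Delta$-separable. The labels above add direct sums of phases and Euler defects on walls. The construction does not depend on the characteristic of $\Bbbk$.

**Construction 3.1.** Let $M$ be a defect bordism. Choose a regular piecewise linear cell decomposition in which $\partial M$ and the closures of all strata are subcomplexes. Attach a collar to $\partial M$, and extend the 1-skeleton by a leg through the collar at each boundary vertex.

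Label each edge by the label of its stratum, with edges in walls framed by the wall. At a vertex, merge the edges using the Frobenius structures, the maps $\iota,\iota'$ and the actions. Insert $w^{-1}$ for each 2-cell in a wall, and for each edge of the outgoing boundary which lies in a wall. Call the resulting ribbon bordism $\mathrm{Rib}(M)$.

Then $\mathcal Z^{\mathcal E}_{\rm dw}(\Sigma)$ is the image of the idempotent $\mathcal Z^{\rm RT,\mathcal E}(\mathrm{Rib}(\Sigma\times[0,1]))$, and $\mathcal Z^{\mathcal E}_{\rm dw}(M)$ is induced by $\mathcal Z^{\rm RT,\mathcal E}(\mathrm{Rib}(M))$.

This is the foam of [KMRS] with its discs removed as in [CMRSS2, Property 3.9]. The reason for its independence of the cell decomposition will be useful later. Subdividing an edge or a 3-cell has no effect. Subdividing a 2-cell adds an edge, which slides along the boundary of the cell until it is a small loop. The loop contributes $w$, which is either trivial or cancelled by the additional $w^{-1}$.

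**Property 3.2.** A haploid algebra $B$ defines a simple orbifold datum, whose associated category is that of local $B$-modules [MR, Sect. 4.1]. By [CMRSS2, Thm. 4.1], the phase $B$ is uniquely isomorphic to the Reshetikhin–Turaev TQFT of this category, with square root $\mathscr D_{\mathcal E}/\dim B$. In particular, the phase $L\in\mathcal D\boxtimes\widetilde{\mathcal D}$ is uniquely isomorphic to the trivial TQFT.

### 3.2 The defect TQFT of a Witt class

Let $\{\mathcal D_k\}$ be a set of representatives of all modular fusion categories, and let $L_k\in\mathcal D_k\boxtimes\widetilde{\mathcal D}_k$ be as in Section 2.1. For a finite set $I$ of indices, put
$$
\mathcal F_I:=\boxtimes_{k\in I}\,(\mathcal D_k\boxtimes\widetilde{\mathcal D}_k),\qquad L_I:=\boxtimes_{k\in I}\,L_k,\qquad \mathcal E_I:=\mathcal C\boxtimes\mathcal F_I .
$$
Replacing every label $X$ by $X\boxtimes L_{I'}$ multiplies $\mathrm{Rib}(M)$ by the graph which computes the phase $L_{I'}$ on the underlying bordism. By Property 3.2 this defines morphisms
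$$
\mathcal Z^{\mathcal E_I}_{\rm dw}\longrightarrow\mathcal Z^{\mathcal E_{I\sqcup I'}}_{\rm dw},\tag{3.1}
$$
and they are compatible with composition.

**Definition 3.3.** $\mathcal Z^{[\mathcal C]}$ is the union of the theories $\mathcal Z^{\mathcal E_I}_{\rm dw}$ along (3.1).

A bordism carries only finitely many labels, so it is always evaluated in a single category $\mathcal E_I$.

The name is explained as follows, in the characteristic zero setting of [DMNO, KMRS]. Each haploid phase has a category of local modules Witt equivalent to $\mathcal C$. Conversely, suppose that $\mathcal C\boxtimes\widetilde{\mathcal D}_k$ is the Drinfeld centre of a spherical fusion category. Its Lagrangian algebra is then a phase in $\mathcal E_{\{k\}}$ whose category of local modules is $\mathcal D_k$.

### 3.3 Orbifold extensions

We recall the orbifold completion $\mathcal Z_{\rm orb}$ of a defect TQFT $\mathcal Z$ from [CM]. Its labels are as follows.

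- A phase is an orbifold datum $\mathcal A$. This is a wall $A$ of $\mathcal Z$ from a phase to itself, with the structure of an algebra.
- A wall is a wall $M$ of $\mathcal Z$ with the structure of a bimodule.
- A line adjacent to walls is a line of $\mathcal Z$ together with crossing isomorphisms. These let an $A$-sheet pass from one adjacent wall to the next.

The labels satisfy the identities (O1)–(O8) and (T1)–(T7) of [CMRSS2, App. A], with sheets coloured by the bimodules where appropriate. One evaluates by filling the 3-strata with foams of $A$-sheets, which end on the walls through the actions, and applying $\mathcal Z$.

It is proved in [CM] that this defines a defect TQFT. It contains $\mathcal Z$ as the subtheory of trivial orbifold data. The underlying manifolds are unchanged, so Lagrangian subspaces and weights are simply carried along. The weights $\psi,\phi$ of [CMRSS2] are included by first passing to the Euler completion $\mathcal Z^\odot$ of [CRS1].

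**Definition 3.4.** An inclusion $\mathcal Z\subset\mathcal Z'$ is an *orbifold extension* if the following hold.

- **(E1)** Every phase of $\mathcal Z'$ is accessible from a phase of $\mathcal Z$.
- **(E2)** Let $J$ be a chain of $\mathcal Z'$ whose two end phases belong to $\mathcal Z$. Then there are a chain $J_0$ of $\mathcal Z$, a line $b$ between $J$ and $J_0$, and $f\in\operatorname{End}(b)$ such that a disc of $J_0$ inside $J$, bounded by $b$ with $f$ inserted, equals $1\in\mathcal O(J)$.

**Proposition 3.5.** The following are orbifold extensions:
$$
\text{(i) }\mathcal Z\subset\mathcal Z^+,\qquad\text{(ii) }\mathcal Z\subset\mathcal Z^\odot,\qquad\text{(iii) }\mathcal Z^{\rm RT,\mathcal E}\subset\mathcal Z^{\mathcal E}_{\rm dw},\qquad\text{(iv) }\mathcal Z\subset\mathcal Z_{\rm orb}.
$$

*Proof.* (i) There are no new phases. For (E2), let $J_0$ be the underlying chain and let $b$ consist of the unit lines. The disc is then a face of each network from which $w^{-1}$ is missing, and we supply these factors through $f$.

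(ii) Use the empty chain for (E1), and the underlying chain with its unit line for (E2). In both cases only the Euler characteristics of strata change. The result is an invertible point defect, which we cancel by the insertion.

(iii) The algebra $B$ is a wall between the phases $\mathbb 1$ and $B$. Turning a 3-cell of phase $B$ into a bubble of phase $\mathbb 1$ does not change the ribbon graph. This gives (E1).

Let $J=(F_1,\dots,F_n)$ be a chain from $\mathbb 1$ to $\mathbb 1$ with intermediate phases $B_i$. Take $J_0$ empty and
$$
b=F_1\otimes_{B_1}F_2\otimes_{B_2}\cdots\otimes_{B_{n-1}}F_n .
$$
This is a multimodule because the $B_i$ act centrally. Writing out its defining idempotent turns the $b$-loop into parallel $F_i$-loops joined by $B_i$-edges. This is the 1-skeleton of a cell decomposition for $J$ in which each $F_i$-loop bounds a face, with a 3-cell between consecutive faces. Only the factors $w_{F_i}^{-1}$ of these faces are missing, and we take their product for $f$.

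(iv) The regular module $A$ is a wall between a trivial orbifold datum and $\mathcal A$, since its defining identities are those of $\mathcal A$. Centre a small bubble of the trivial datum on a sheet of the foam. In terms of $\mathcal Z$ this is a bubble on an $A$-sheet, which (O8) removes. This gives (E1).

For (E2), we make the intermediate orbifold data of $J$ trivial one at a time, using concentric discs. So let $\mathcal A$ lie between consecutive bimodules $M$ and $M'$. Inside the disc, replace $\mathcal A$ by the trivial datum and forget its two actions.

Let $b$ be the line formed by a strip of $A$ which joins $M$ to $M'$ through the actions. An $A$-sheet crosses it by moving from $M$ onto the strip and then onto $M'$, using the two module associators. Sheets on the far sides of $M$ and $M'$ cross it using the bimodule associators. The identities (T1)–(T7) follow from the pentagon and invertibility identities (O1)–(O7) for these associators. (This strip is the condensation monad whose splitting defines the relative product in [CM].)

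Now centre a small disc on a foam sheet running from $M$ to $M'$. In terms of $\mathcal Z$, the loop $b$ doubles this sheet along a band reaching from $M$ to $M'$. At each end of the band, an associator and its inverse cancel by (O2)–(O7). A bubble on the sheet remains, and (O8) removes it. ∎

## 4 Proof of completeness

**Definition 4.1.** A defect TQFT has the *surgery property* if for every defect circle $S$ there are $X\in\mathcal L(S)$ and $f\in\operatorname{End}(X)$ with $\Omega_S=[X,f]$.

It suffices that $\Omega_S$ be a linear combination of such vectors. In particular, every Reshetikhin–Turaev graph TQFT has the surgery property.

**Theorem 4.2.** Let $\mathcal Z$ have the surgery property.

1. For every phase $v$, the category $\mathcal L(v)$ is a finite direct sum of modular fusion categories, called its *components*, and $\mathcal Z_v$ is the direct sum of their Reshetikhin–Turaev TQFTs.
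2. If $v$ is simple, then the subtheory with single phase $v$ and all its walls and lines has a morphism to $\mathcal Z^{\mathcal L(v)}_{\rm dw}$ sending $v$ to $\mathbb 1$. That is, it maps to $\mathcal Z^{\mathcal L(v)}$ with Euler defects.
3. Suppose that all phases are accessible from a simple phase $u$, and put $\mathcal C=\mathcal L(u)$ and $\mathscr D_{\mathcal C}=\mathcal Z_u(S^3,0)^{-1}$. Then there is a morphism $\mathcal Z\to\mathcal Z^{[\mathcal C]}$. If $\mathcal Z$ has finitely many phases, it lands in $\mathcal Z^{\mathcal E_I}_{\rm dw}$, where $I$ indexes their components.

**Theorem 4.3.** Let $\mathcal Z'$ be obtained from $\mathcal Z^{[\mathcal C]}$ by finitely many orbifold extensions. Then $\mathcal Z'$ is equivalent to $\mathcal Z^{[\mathcal C]}$. Moreover, calling the labels from Section 3.1 *old*, we have:

1. Every line of $\mathcal Z'$ whose link is old is isomorphic to an old line.
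2. Every wall of $\mathcal Z'$ between old phases is joined to an old wall by an invertible line.
3. Every simple phase of $\mathcal Z'$ is joined to an old phase by an invertible wall of $(\mathcal Z')^+$.

By Proposition 3.5, this contains Theorem A. Both theorems rely on a technical result for which we need two notions.

**Definition 4.4.** Fix a simple phase $e$. A *lining* of a phase $v$ is a wall $W_v$ from $e$ to $v$ with the following properties.

- **(L1)** A ball of phase $e$ bounded by $W_v$ equals $1\in\mathcal O(v)$.
- **(L2)** A slab of phase $v$ between two regions of phase $e$, bounded by $W_v$, has the same value as the slab with a tunnel of phase $e$ through it.

Let $F$ be a wall between phases $v,v'$ with linings, and let $b$ be a line in which $F$, $W_v$ and $W_{v'}$ meet. A ball of phase $e$ centred on $F$, with hemispheres $W_v,W_{v'}$ and equator $b$, defines an element $w_b\in\mathcal O(F)$. We call $b$ a *rim* of $F$ if $w_b$ is invertible.

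**Proposition 4.5.** Let $\mathcal Z$ have the surgery property, let $e$ be a simple phase, and let $V$ be a set of phases equipped with linings. Then every wall between phases in $V$ has a rim. Each choice of rims determines a morphism from the subtheory with phases $V$ to $\mathcal Z^{\mathcal L(e)}_{\rm dw}$.

We first derive the theorems. Proposition 4.5 and the other results they use are proved independently in Sections 4.1–4.4.

*Proof of Theorem 4.2.* Part 1 is Proposition 4.8. For part 2, note that $\mathcal Z^+$ has the surgery property by Lemma 4.6, and apply Proposition 4.5 to it with $e=v$ and the empty chain as lining.

For part 3, let $I$ be finite and put
$$
\mathcal Y_I:=\mathcal Z^{\mathcal F_I}_{\rm dw},\qquad \mathcal Z_I:=(\mathcal Z\otimes\mathcal Y_I)^+ .
$$
The theory $\mathcal Z_I$ has the surgery property by Proposition 3.5 and Lemma 4.6. Its phase $e_I=(u,\mathbb 1)$ is simple, and $\mathcal L(e_I)=\mathcal E_I$ by Lemma 4.7. By Property 3.2, $\mathcal Z_I$ contains $\mathcal Z$ as a subtheory with phases $(v,L_I)$. These are accessible from $e_I$ by way of $(u,L_I)$.

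Let $I(v)$ index the components of $\mathcal L(v)$. If $I(v)\subset I$, each component is a factor of $\mathcal E_I$, so $(v,L_I)$ has a lining by Lemma 4.10. Proposition 4.5 now gives a morphism $h_I$ to $\mathcal Z^{\mathcal E_I}_{\rm dw}$, defined on the subtheory of all $v$ with $I(v)\subset I$. This settles the case of finitely many phases.

In general we choose the $h_I$ compatibly. Choose the lining of $v$ once, for $I=I(v)$. Choose the rim of a wall between $v$ and $v'$ once, for $I=I(v)\cup I(v')$. To pass from $I$ to $I\sqcup I'$, stack each lining with the lining $L_{I'}$ in $\mathcal Y_{I'}$ from Example 4.12, and stack each rim with the unit line on that wall.

Every configuration in the proof of Proposition 4.5 is then stacked with one in $\mathcal Y_{I'}$, which has phase $\mathbb 1$ in the holes and phase $L_{I'}$ elsewhere. By Example 4.12, each label is multiplied by $L_{I'}$, and the natural isomorphism is tensored with a trivialisation of the phase $L_{I'}$. This trivialisation is unique, so $h_{I\sqcup I'}$ extends the composite of $h_I$ with (3.1). The union of the $h_I$ is the required morphism. ∎

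*Proof of Theorem 4.3.* By Proposition 3.5(iii) and Lemma 4.6, each $\mathcal Z^{\mathcal E_I}_{\rm dw}$ has the surgery property. Hence so do $\mathcal Z^{[\mathcal C]}$ and $\mathcal Z'$.

Let $u$ be the phase $\mathbb 1\in\mathcal C$. Every phase of $\mathcal Z^{\mathcal E_I}_{\rm dw}$, including $u$, is accessible from the simple phase $\mathbb 1\in\mathcal E_I$. Property 2.3 and (E1) then show that every phase of $\mathcal Z'$ is accessible from $u$. By Lemma 4.7, the line category of $u$ in $\mathcal Z'$ is still $\mathcal C$. Theorem 4.2 therefore gives a morphism $\mathcal Z'\to\mathcal Z^{[\mathcal C]}$, and the inclusion is a morphism in the other direction.

For parts 1 and 2, choose $I$ so that the old labels involved lie in $\mathcal E_I$. Apply Proposition 4.5 to $\mathcal Z'$, with $e=\mathbb 1\in\mathcal E_I$ and with $V$ the set of phases of $\mathcal Z^{\mathcal E_I}_{\rm dw}$. For the labels of that theory, use the linings and rims of Example 4.12. The resulting morphism $h$ sends each of these labels to an isomorphic one, so we may assume that it fixes them.

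By Lemma 4.7, $h$ is an equivalence on all line categories, compatibly with fusion. A line $X$ with old link has the same image as $h(X)$, so $X\cong h(X)$. A wall $F$ has the same image as $h(F)$, so the unit line of $h(F)$ lifts to an invertible line between $F$ and $h(F)$.

For part 3, let $v_0$ be the image of a simple phase $v$ under $\mathcal Z'\to\mathcal Z^{[\mathcal C]}$. By Lemma 4.7, $\mathcal L(v)$ and $\mathcal L(v_0)$ are ribbon equivalent. By Property 2.3, $v$ is accessible from $v_0$. The last statement of Lemma 4.10 gives the invertible wall. ∎

### 4.1 Surgery in orbifold extensions

**Lemma 4.6.** The surgery property passes to stacks and to orbifold extensions.

*Proof.* For a stack, $\Omega_S$ is the tensor product of the vectors of the two factors, and we take the pair of the two lines.

Let $\mathcal Z\subset\mathcal Z'$ be an orbifold extension and let $S$ be a defect circle of $\mathcal Z'$. Write $D_r\subset D^2$ for the concentric disc of radius $r$. We modify $S\times D^2$ in three steps, none of which changes its value.

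(i) In each arc of $S$ choose a closed interval $\gamma$. If $S$ has no marked points, choose one interval. By (E1) we may insert a bubble whose interior is $\gamma\times D_{1/2}$ and carries a phase of $\mathcal Z$. We take its spheres to be invariant under rotations of $D^2$, and we place its point insertion away from $S\times D_{1/3}$.

Over $D_{1/3}$ the configuration is now a product $S'\times D_{1/3}$. The circle $S'$ consists of arcs in phases of $\mathcal Z$, separated by chains $J$ of $\mathcal Z'$.

(ii) By (E2) we may replace each such chain $J$ over $D_{1/4}$ by a chain $J_0$ of $\mathcal Z$, bounded by a circular line with an insertion. The centre of the solid torus is now $S_0\times D_{1/5}$ for a defect circle $S_0$ of $\mathcal Z$. Apart from point insertions, the rest is rotation invariant. It is therefore $Q\times S^1$ for a labelled annulus $Q$ from $S_0$ to $S$.

(iii) By the surgery property of $\mathcal Z$, we may replace the centre by some $[X_0,f_0]$. The result is $(Q\cup X_0)\times S^1$ with point insertions. Moved into one angular sector, these define an endomorphism $f$ of $Q\cup X_0\in\mathcal L(S)$. Thus $\Omega_S=[Q\cup X_0,f]$. ∎

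### 4.2 Line categories and phases

**Lemma 4.7.** Let $\mathcal Z$ have the surgery property. Then each $\mathcal L(S)$ is semisimple with finitely many simple objects $a$. They satisfy $\operatorname{tr}(\mathrm{id}_a)\neq0$, and
$$
\Omega_S=\sum_a\operatorname{tr}(\mathrm{id}_a)\,[a].\tag{4.1}
$$
Every morphism $h\colon\mathcal Z\to\mathcal Z'$ induces equivalences $\mathcal L(S)\to\mathcal L(hS)$.

*Proof.* Write $\Omega_{\overline S}=[\overline Y,\overline g]$. For $f\in\operatorname{End}(X)$, equations (2.4) and (2.5) give
$$
\operatorname{tr}(f)=\operatorname{Tr}_{\operatorname{Hom}(Y,X)}(\varphi\mapsto f\circ\varphi\circ g).\tag{4.2}
$$
If $f$ is nilpotent, then so is the operator on the right, and $\operatorname{tr}(f)=0$. An element $f$ of the radical of $\operatorname{End}(X)$ therefore has $\operatorname{tr}(f'\circ f)=0$ for all $f'$, and it vanishes by Property 2.1. So all endomorphism algebras are finite-dimensional and semisimple. Since idempotents split, $\mathcal L(S)$ is semisimple.

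For simple $a$, Property 2.1 gives $\operatorname{tr}(\mathrm{id}_a)\ne0$. By (4.2), $a$ is then a summand of $Y$, so there are finitely many simple objects.

By semisimplicity, every $[X,f]$, and in particular $\Omega_S$, is a linear combination of the $[a]$. By (2.5), the coefficient of $[a]$ in $\Omega_S$ is $\langle[\overline a],\Omega_S\rangle$. This is the value of the same defect 3-sphere as $\operatorname{tr}(\mathrm{id}_a)$, which proves (4.1).

Finally, $h$ is fully faithful by (2.2). It also gives $\Omega_{h\overline S}=[h\overline Y,h\overline g]$, so the first part of the proof applies to $\mathcal L(hS)$. That category is thus semisimple, and all its simple objects are summands of $hY$. ∎

As a semisimple ribbon category, $\mathcal L(v)$ is a direct sum of ribbon fusion categories, one for each primitive idempotent $p\in\mathcal O(v)$. Inserting $p$ into every connected component of a bordism cuts out the corresponding direct summand of $\mathcal Z_v$.

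**Proposition 4.8.** Let $\mathcal Z$ have the surgery property, and let $\mathcal D\subset\mathcal L(v)$ and $\mathcal G$ be the category and the graph TQFT cut out by $p$. Then $\mathcal D$ is modular, $\mathscr D:=\operatorname{tr}(p)^{-1}$ is a square root of $\dim\mathcal D$, and $\mathcal G\cong\mathcal Z^{\rm RT,\mathcal D}$. In particular, $\delta_{\mathcal D}=\delta_{\mathcal Z}$.

*Proof.* A ribbon graph in a ball equals $\langle\Gamma\rangle p$, so $\mathcal G(S^3,\Gamma,0)=\mathscr D^{-1}\langle\Gamma\rangle$. Hence $d_a\neq0$ for all simple $a$, and (4.1) becomes
$$
\Omega=\mathscr D^{-1}\sum_ad_a[a].\tag{4.3}
$$

*Modularity.* Let $X$ be simple. Surgery on a 0-framed meridian of an $X$-coloured unknot gives $S^2\times S^1$ with $X$ running along $\{\mathrm{pt}\}\times S^1$. By (2.5) and (4.3),
$$
\mathscr D^{-2}\sum_ad_a\,s_{aX}=\delta_{X,\mathbb 1}.\tag{4.4}
$$
For $X=\mathbb 1$ this says $\mathscr D^2=\dim\mathcal D$. For transparent $X$ the left-hand side is $d_X\ne0$, so $X\cong\mathbb 1$. Thus $\mathcal D$ is modular.

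*Closed manifolds.* Present a closed connected $(M,\Gamma)$ by surgery on a framed link $\Lambda\subset S^3$. Gluing the surgery tori to the link exterior, all with weight zero, gives $M$ a weight $n_\Lambda$ which depends only on $\Lambda$. Equation (4.3) holds in both theories, so
$$
\mathcal G(M,\Gamma,n_\Lambda)=\mathcal Z^{\rm RT,\mathcal D}(M,\Gamma,n_\Lambda).
$$
For the unknot with framing $1$ we have $M=S^3$. Here $n_\Lambda=\pm1$, because the meridian, the longitude and the framing curve span three distinct lines. It follows that $\delta_{\mathcal Z}=\delta_{\mathcal D}$, so the closed invariants agree for all weights.

*State spaces.* Let $\Sigma$ be a connected punctured surface, and let $U$ be a handlebody bounding it. Two compact connected oriented 3-manifolds with the same boundary are related by surgery on a link in the interior [Ro]. By (4.3), the identity of $\mathcal G(\Sigma)$ is therefore a linear combination of values of the connected sum $\overline U\mathbin{\#}U$ with ribbon graphs.

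Each such bordism factors through the separating sphere, punctured by the graph. By (2.2), the state space of that sphere is spanned by balls containing a coupon. Hence $\mathcal G(\Sigma)$ is spanned by ribbon graphs in $U$.

The same holds for $\overline\Sigma$, whose state space is dual to $\mathcal G(\Sigma)$. So $\mathcal G(\Sigma)$ is the free span of all bordisms $\varnothing\to\Sigma$, modulo the radical of the pairing given by closed invariants. This description also holds for $\mathcal Z^{\rm RT,\mathcal D}$, and the identity on bordisms induces a monoidal natural isomorphism. ∎

**Remark 4.9.** Proposition 4.8 recovers [CMRSS2, Thm. 4.1] and removes its simplicity hypothesis. Steps (i)–(iii) in the proof of [CMRSS2, Lem. 4.3] replace a surgery torus by a loop coloured with a pipe object. They are local and do not use simplicity, so they give the surgery property of $\mathcal Z^{\mathcal C}_{\mathcal A}$. Its line category is $\mathcal C_{\mathcal A}$, by the computation in [CMRSS2, Ex. 3.15].

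For simple $\mathcal A$, Lemma 4.7 and Theorem 4.2(2) extend this isomorphism to all surface defects of the orbifold, identifying them with surface defects of $\mathcal Z^{\mathcal C_{\mathcal A}}$.

### 4.3 Linings and rims

**Lemma 4.10.** Let $\mathcal Z$ have the surgery property, and let $v$ be accessible from a simple phase $e$. Suppose that each component $\mathcal D$ of $\mathcal L(v)$ has a ribbon functor $T\colon\mathcal D\to\mathcal L(e)$. Then $v$ has a lining in $\mathcal Z^+$. If $v$ is simple and $T$ is an equivalence, the lining can be chosen invertible.

*Proof.* By Lemmas 4.6 and 4.7, $\mathcal Z^+$ has the surgery property and the same categories $\mathcal L(v)$ and $\mathcal L(e)$ as $\mathcal Z$. Let $J$ be a chain as in Definition 2.2. Fix a component $\mathcal D$ with idempotent $p$. By Property 2.3, the summand $p\mathbb 1_J$ of $\mathbb 1_J$ is non-zero.

(i) *A wall through which all lines of $\mathcal D$ pass.* Bring a line $a$ to $J$ from the $v$-side and a line $T(a')$ from the $e$-side. This defines a pivotal functor
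$$
\mathcal D\boxtimes\widetilde{\mathcal D}\longrightarrow p\,\mathcal L(J),\qquad a\boxtimes a'\longmapsto a\otimes T(a').
$$
The image $R$ of $L$ is a non-zero $\Delta$-separable Frobenius algebra.

Place a pair of bulk lines $Y=a\boxtimes a'$ farther from $J$ than the $R$-network. It passes over the network on one side of $J$ and under it on the other. The crossing is therefore the image of the braiding of $\mathcal D\boxtimes\widetilde{\mathcal D}$, or of its inverse, according to the co-orientation of $J$.

So the line which $Y$ defines on $(J,R)$ is the image of the free module $L\otimes Y$, made into a bimodule by this braiding. By (2.1), the bulk lines $a$ and $T(a)$ become isomorphic on $(J,R)$.

The algebra $\mathcal O(J,R)$ is non-zero, commutative and semisimple. Let $R_p$ be the summand of $R$ cut out by one of its primitive idempotents. Put
$$
W:=\Big(J,\bigoplus_pR_p\Big).
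$$
For each component we now have $p\,\mathcal O(W)=\Bbbk$, and $a\cong T(a)$ on the summand of $W$ cut out by $p$.

(ii) *Tubes of phase $e$ are trivial.* Let $N\in\mathcal L(v)$ be a tube of phase $e$ bounded by $W$. Let $X\in\mathcal D$ be simple and let $0\neq f\in\operatorname{Hom}(N,X)$. This is a state on a sphere with one $W$-circle and with a puncture $X$ on its $v$-side.

An $a$-loop around $X$ multiplies $f$ by $s_{aX}/d_X$. We may instead move this loop to the wall, replace it by $T(a)$, and contract it on the $e$-side. This multiplies $f$ by $d_a$. Hence $s_{aX}=d_ad_X$ for all $a$, and (4.4) shows that $X$ is the unit of $\mathcal D$.

For that unit, $\operatorname{Hom}(N,X)=p\,\mathcal O(W)=\Bbbk$. Thus $N\cong\mathbb 1$ and $\operatorname{End}(N)=\mathcal O(v)\cdot\mathrm{id}_N$.

(iii) *Normalisation.* Let $\eta\colon\mathbb 1\to N$ and $\varepsilon\colon N\to\mathbb 1$ cap off the tube. The bubble in (L1) is $\beta=\varepsilon\circ\eta$. The number $\operatorname{tr}(p\beta)$ is the trace of the unit of $p\,\mathcal O(W)=\Bbbk$, so it is non-zero by Property 2.1.

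Rescaling the counit of $R_p$ by $t$ and its coproduct by $t^{-1}$ multiplies $p\beta$ by $t^2$. We can therefore arrange that $\beta=1$, which is (L1). Since $N\cong\mathbb 1$, it follows that $\eta\circ\varepsilon=\mathrm{id}_N$, which is (L2).

(iv) *Invertibility.* Suppose that $v$ is simple and $T$ is an equivalence. Step (ii) then also applies with $e$ and $v$ exchanged. So (L1) and (L2) hold, up to non-zero scalars, for bubbles and tunnels of either phase.

Let $b$ be the line obtained by folding $(W,\overline W)$ shut. The evaluation and coevaluation maps relate the two fusions of $b$ and its reverse to the unit lines. Their composites, in either order, differ from identities by one bubble or one tunnel. They are thus isomorphisms, and $b$ is invertible. The same argument applies to $(\overline W,W)$. ∎

**Lemma 4.11.** In a defect TQFT with the surgery property, every wall $F$ between phases $v,v'$ with linings has a rim.

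*Proof.* Let $S$ be the circle with the three walls $W_v$, $F$ and $W_{v'}$. By Lemma 4.7, $\mathcal O(F)$ is a product of copies of $\Bbbk$. Fix a primitive idempotent $q\in\mathcal O(F)$.

Consider $S\times S^2$ with $q$ inserted on $F$. Cutting it along a sphere in phase $e$ gives an endomorphism of the one-dimensional space $\mathcal O(e)$, that is, a scalar $\theta$. Cap both ends by balls of phase $e$ and remove the two resulting bubbles by (L1). This gives
$$
\theta\cdot\mathcal Z_e(S^3,0)=\operatorname{tr}(q),
$$
which is non-zero by Property 2.1. So $S\times S^2$ with $q$ inserted has non-zero value, and hence $\Omega_S$ with $q$ inserted is non-zero.

By (4.1), $q$ acts non-trivially on some simple object $b_q\in\mathcal L(S)$. It then acts as the identity, and all other primitive idempotents act as zero. Thus $w_{b_q}\in\Bbbk q$. Closing up the bubble to a 3-sphere gives
$$
\operatorname{tr}(w_{b_q})=\operatorname{tr}(\mathrm{id}_{b_q})\ne0 .
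$$
Since $w_b$ is additive in $b$, the line $\bigoplus_qb_q$ is a rim. ∎

### 4.4 Ribbonisation

*Proof of Proposition 4.5.* Rims exist by Lemma 4.11. Choose a rim $b_F$ for each wall $F$, and put $\mathcal E=\mathcal L(e)$. By Proposition 4.8 we may identify $\mathcal Z_e$ with $\mathcal Z^{\rm RT,\mathcal E}$.

(i) *Holes.* Let $M$ be a bordism with phases in $V$ and without 0-strata. Let $H\subset M$ be a compact 3-dimensional submanifold which avoids the 1-strata, is transverse to the 2-strata, and is a product near $\partial M$.

Define $M_H$ by erasing all strata inside $H$ and giving it phase $e$. Label its frontier by the linings, and label the curves where the frontier meets a wall $F$ by $b_F$. We use the same notation for surfaces. By Definition 4.4, there are three local moves:

- (a) Adding to $H$ a ball inside a 3-stratum leaves $\mathcal Z(M_H)$ unchanged.
- (b) Attaching to $H$ a 1-handle inside a 3-stratum leaves $\mathcal Z(M_H)$ unchanged.
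- (c) Attaching a 1-handle which crosses a wall $F$ once amounts to inserting $w_{b_F}$.

For (c), build the handle from a ball centred on $F$ and two handles of type (b).

(ii) *Labels.* Let $H$ be the complement of a regular neighbourhood of a graph which contains the 1-strata, and each of whose open edges lies in one stratum. The cross-section of $M_H$ at an edge is a labelled disc with boundary in phase $e$, and hence an object of $\mathcal E$. There are three kinds.

- An edge in a phase $v$ gives a disc of phase $v$ bounded by $W_v$. Call it $h(v)$.
- An edge in a wall $F$ gives a lined disc divided by a diameter $F$, with a rim at each end. Call it $h(F)$.
- An edge in a line $X$ gives a lined disc with $X$ at its centre and the adjacent walls as radii ending on rims. Call it $h(X)$.

In the same way, a tree in a ball gives a morphism in $\mathcal E$. This morphism depends only on the stratified isotopy class of the neighbourhood of the tree.

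Univalent and trivalent vertices define the (co)units and (co)multiplications of $h(v)$ and $h(F)$. A bulk edge which continues as a wall edge defines $\iota$ or $\iota'$. An edge ending on a 1-stratum defines an action on $h(X)$.

Apart from separability, each axiom of Section 3.1 equates two trees with isotopic neighbourhoods. The Frobenius and symmetry axioms use planar isotopies. Commutativity of $h(v)$ rotates a solid trivalent junction about its stem. The axioms for $\iota,\iota'$ slide the foot of a bulk tube across the lining on one side of a wall strip. The module axioms slide strips along the 1-stratum. Their compatibility with the phases slides a bulk tube across a sector between two walls, or around the line if there are no walls.

The morphism $\mu\circ\Delta$ of $h(v)$ is a tube with a tunnel through it, so it is the identity by (b). For $h(F)$ the tunnel crosses the wall, so by (c), $\mu\circ\Delta$ is the insertion of $w_{b_F}$, which is invertible. Thus $h$ is a map to the labels of $\mathcal Z^{\mathcal E}_{\rm dw}$.

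(iii) *Surfaces.* Choose a cell decomposition of a defect surface $\Sigma$ which is compatible with its strata. Let $K\subset\Sigma$ be the complement of small discs around the vertices. Then $\Sigma_K$ is the punctured surface of Construction 3.1 for $h\Sigma$. Define
$$
j_\Sigma\colon\mathcal Z(\Sigma)\to\mathcal Z(\Sigma_K),\qquad r_\Sigma\colon\mathcal Z(\Sigma_K)\to\mathcal Z(\Sigma)
$$
by the cylinder $\Sigma\times[0,1]$ with holes $K\times[\tfrac12,1]$ and $K\times[0,\tfrac12]$, respectively. In $j_\Sigma$ we also insert $w_{b_F}^{-1}$ for each edge of $\Sigma$ lying in a wall $F$.

The hole in $r_\Sigma\circ j_\Sigma$ is a thickened copy of $K$. It consists of a ball for each face of $\Sigma$ and a 1-handle for each edge. Moves (a)–(c) remove it, and the insertions cancel. Hence
$$
r_\Sigma\circ j_\Sigma=\mathrm{id}.\tag{4.5}
$$

(iv) *Bordisms.* Let $M\colon\Sigma\to\Sigma'$ carry a cell decomposition as in Construction 3.1. Consider the bordism which computes $j_{\Sigma'}\circ\mathcal Z(M)\circ r_\Sigma$. Enlarge its hole by a ball in each 3-cell of $M$ and by a 1-handle through each 2-cell, including those in $\partial M$. Insert $w_{b_F}^{-1}$ for each 2-cell in a wall $F$. By (a)–(c), the value is unchanged.

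The complement of the hole is now a regular neighbourhood of the 1-skeleton with its legs. By step (ii), its edges, vertices and insertions are exactly those of $\mathrm{Rib}(hM)$. The underlying manifold, the Lagrangian subspaces and the weight have not changed. Therefore
$$
j_{\Sigma'}\circ\mathcal Z(M)\circ r_\Sigma=\mathcal Z^{\rm RT,\mathcal E}\big(\mathrm{Rib}(hM)\big).\tag{4.6}
$$

For a cylinder, (4.6) says that $j_\Sigma\circ r_\Sigma$ is the idempotent defining $\mathcal Z^{\mathcal E}_{\rm dw}(h\Sigma)$. By (4.5), $j_\Sigma$ is an isomorphism onto its image. Equations (4.5) and (4.6) show that these isomorphisms are natural, including under changes of cell decomposition. They respect disjoint unions by construction. ∎

**Example 4.12.** Take $\mathcal Z=\mathcal Z^{\mathcal E}_{\rm dw}$ and $e=\mathbb 1$. Let $W_B$ be the algebra $B$, and let $b_F$ be $F$ as a module over itself. Edges labelled by $\mathbb 1$ are invisible, so the ribbon graph of $M_H$ is the 1-skeleton of a cell decomposition of $\overline{M\setminus H}$, labelled as in Construction 3.1.

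Removing 3-cells, and 2-cells in the bulk, does not change this graph. Removing a 2-cell in a wall only omits its factor $w^{-1}$. Hence $W_B$ is a lining, and $b_F$ is a rim with $w_{b_F}=w_F$.

A regular neighbourhood of a graph collapses onto that graph by elementary collapses within strata. Each collapse deletes either no edge, a dangling edge, or an edge together with a face. The second kind is the unit axiom, and the third is the move described after Construction 3.1. So the value is unchanged, and step (ii) above returns the original labels $B$, $F$ and $X$ with their structure maps, up to isomorphism.

All results used in the proofs of Theorems 4.2 and 4.3 are now established.
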